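\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\HH{\mathbb{H}}
\newcommand\KK{\mathbb{K}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\fa{\mathfrak{a}}
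\newcommand\fb{\mathfrak{b}}
\newcommand\fm{\mathfrak{m}}
\newcommand\pseries[1]{#1\{\!\{t\}\!\}}
\newcommand\hseries[2]{#1[\![t^{#2}]\!]}

\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{The fundamental theorem of tropical geometry\\ for quotients of valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maxwell and Smith extended the Fundamental theorem of tropical geometry to relatively algebraically closed homomorphisms from fields to hyperfields, and asked which other maps satisfy it.
We answer this for all quotients of the leading term map of an algebraically closed valued field with residue field $\CC$, provided the kernel has closed residue group.
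The value group is arbitrary, and the theorem holds for exactly four families.
They include the leading coefficient of a Puiseux series, its phase, and a map onto the complex tropical hyperfield, none of which is relatively algebraically closed.
We also settle the question for open subgroups of $\CC_p^\times$ and for groups of complex roots of unity.
\end{abstract}

\section{Introduction}

A homomorphism $f\colon\FF\to\HH$ from a field to a hyperfield attaches two subsets of $\HH^n$ to an ideal $I\subseteq\FF[X_1,\dots,X_n]$.
The first is the image $f(V(I))$ of its variety.
The second is the common root set $V(f_*(I))$ of the polynomials obtained from $I$ by applying $f$ to coefficients.
The first always lies in the second.
When $f$ is a valuation on an algebraically closed field, their equality is the Fundamental theorem of tropical geometry~\cite{MacS}.

Maxwell and Smith~\cite{MS} extended this equality to homomorphisms from algebraically closed fields that are \emph{relatively algebraically closed} (RAC).
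This means that $f$ is surjective and that, for univariate $p$, each root of $f_*(p)$ lifts to a root of $p$.
The hypothesis is not necessary, as Purbhoo's Nullstellensatz for amoebas~\cite{Purbhoo} shows.
They therefore asked which maps satisfy the equality for all principal ideals, and also which hyperfields are targets of RAC maps from fields~\cite[Section~6]{MS}.
The aim of this article is to replace the RAC hypothesis by a necessary and sufficient condition, for maps that read off information from the leading term of an element.

\subsection{Our results}

We call $f$ \emph{fundamental} if $V(f_*(I))=f(V(I))$ for all $n$ and all ideals $I$, and \emph{principally fundamental} if this holds for all principal ideals.
We use the same words for a subgroup $U\subseteq\FF^\times$ when they apply to the quotient map $\FF\to\FF/U$.
The kernel of a fundamental map is fundamental (Lemma~\ref{lem:null}), so we study subgroups.

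Let $\FF$ be an algebraically closed valued field with valuation ring $\cO$, maximal ideal $\fm$, residue field $k$ and value group $\Gamma$.
The group $\Gamma$ may have any rank, and may be zero.
The map $\FF\to\FF/U$ depends only on leading terms precisely when $1+\fm\subseteq U$.
Such a subgroup has a \emph{value group} and a \emph{residue group},
\[
\Lambda=\val(U)\subseteq\Gamma \, , \qquad W=(U\cap\cO^\times)/(1+\fm)\subseteq k^\times \, .
\]
We say $\Lambda$ is \emph{locally dense} if it meets every non-empty open interval of its convex hull in $\Gamma$.
Convex subgroups, including $0$, are locally dense, and so is $\QQ\subseteq\RR$.
Our main theorem is the following.

\begin{theorem*}[\ref{thm:main}]
Suppose $k=\CC$, and let $U\supseteq1+\fm$ have closed residue group $W$.
Then $U$ is fundamental if and only if it is principally fundamental, if and only if $\Lambda$ is divisible and one of the following holds:
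\begin{enumerate}[label=(\roman*),nosep]
\item $W=\CC^\times$ and $\Lambda$ is convex;
\item $W=S^1$ and $\Lambda=0$;
\item $W=\RR_{>0}$ and $\Lambda$ is non-zero and locally dense;
\item $W=\{1\}$ and $\Lambda$ is locally dense.
\end{enumerate}
\end{theorem*}

For trivial residue group, the answer extends to every residue field and depends on its characteristic.

\begin{theorem*}[\ref{thm:trivial}]
Let $k$ be arbitrary and let $U\supseteq1+\fm$ have $W=\{1\}$.
Then $U$ is fundamental if and only if either $\Lambda=0$, or $\operatorname{char}k=0$ and $\Lambda$ is divisible and locally dense.
\end{theorem*}

To compare these with~\cite{MS}, we show that the only RAC maps from a field are isomorphisms, valuations and fine valuations (Theorem~\ref{thm:rac}).
Hence the theorem of Maxwell and Smith accounts for case (i), and for case (iv) with $\Lambda=0$.
Case (ii) is Purbhoo's theorem, lifted along a valuation.
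What is new is that the theorem holds in cases (iii) and (iv) with $\Lambda\ne0$, and that the list is complete.

As an example, let $I$ be a Laurent ideal over $\pseries{\CC}$.
Case (iv) says that either $I$ has a zero whose coordinates all have leading coefficient $1$, or $I$ contains a non-zero polynomial for which no non-empty subsum of the leading coefficients of its coefficients vanishes.
Case (iii) gives a Fundamental theorem, with no closure taken, over the tropical phase hyperfield $\Phi$ and the complex tropical hyperfield $\TT\CC$ (Corollary~\ref{cor:phase}).
In contrast, the theorem fails for the phased valuation and for the modulus of the leading coefficient.

We do not classify the fundamental subgroups of an arbitrary field.
The list above does not survive the removal of closedness: a group of complex roots of unity is fundamental exactly when it is $\{1\}$, $\mu_{\ell^\infty}$ for a prime $\ell$, or the whole group $\mu_\infty$ (Theorem~\ref{thm:torsion}).

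\subsection{Related work}

Hyperfields were brought into tropical geometry by Viro~\cite{Viro}, and RAC maps were introduced by Maxwell~\cite{Maxwell}.
Images of varieties under phase maps were described through initial ideals by Nisse and Sottile~\cite{NS1,NS2}.
The root set of a single polynomial over a phase hyperfield is essentially the lopsided coamoeba studied by Forsg{\aa}rd and Johansson~\cite{FJ}.
Bengu\c{s}-Lasnier and Shkolnikov~\cite{BLS} prove a lifting theorem for leading terms of vectors.
Over real closed fields, Jell, Scheiderer and Yu~\cite{JSY} and Baldi and Telek~\cite{BT} give fundamental theorems that use all polynomials non-negative on a set, in place of an ideal.
Cubides Kovacsics, Vicar\'ia and Ye~\cite{CVY} study analytifications over hyperfields recording the valuation and power classes.

Our proofs draw on three earlier ideas.
We use the theorem of Einsiedler and Tuncel~\cite{ET} on ideals containing a polynomial with non-negative coefficients, which is the constant coefficient forerunner of case (iii).
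We adapt the dilation argument of Kari and Szabados~\cite{KS} from symbolic dynamics.
Finally, Lemma~\ref{lem:glue} is a qualitative version, for arbitrary value groups, of the tropical Nullstellensatz and Positivstellensatz of Grigoriev and Podolskii~\cite{GP} and Akian, B\'ereau and Gaubert~\cite{ABG}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} restates the Fundamental theorem in terms of null polynomials and collects facts on valued fields.
Section~\ref{sec:rac} classifies RAC maps and shows which of their properties persist for fundamental maps.
Section~\ref{sec:free} proves a Nullstellensatz over the residue field.
The main theorems are proved in Section~\ref{sec:main} and applied in Section~\ref{sec:examples}.
Section~\ref{sec:questions} lists what remains open.

\section{Hyperfields and valuations}\label{sec:prelim}

We follow~\cite{MS} for hyperfields and their homomorphisms.
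A point $b\in\HH^n$ is a root of a polynomial over $\HH$ if the hypersum of its terms at $b$ contains $0$.
The hyperfield $\FF/U$ consists of $0$ and the cosets of $U$, with $cU\in aU\boxplus bU$ when $c\in aU+bU$.
We write $\FF[X^\pm]$ for the Laurent polynomial ring in $n$ variables.
For $p=\sum c_dX^d$ and a function $u$ on $\ZZ^n$, put $\langle p,u\rangle=\sum c_du(d)$, and call $u$ \emph{orthogonal} to $p$ if this is zero.

\subsection{Null polynomials}

\begin{definition}
A finite family $(c_i)$ in $\FF^\times$ is \emph{$U$-null}, or just \emph{null}, if $\sum c_iu_i=0$ for some $u_i\in U$.
It is \emph{$U$-free} if no non-empty subfamily is null.
A Laurent polynomial is null, or free, if its family of non-zero coefficients is.
\end{definition}

Thus $p$ is null if and only if it is orthogonal to some $u\colon\ZZ^n\to U$.
Equivalently, $(1,\dots,1)$ is a root of its push-forward to $\FF/U$.
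The zero polynomial is null.

\begin{lemma}\label{lem:null}
A subgroup $U$ is (principally) fundamental if and only if every (principal) Laurent ideal with no zero in $U^n$ contains a non-null polynomial.
The kernel of a (principally) fundamental homomorphism is (principally) fundamental.
\end{lemma}
\begin{proof}
Let $f$ be fundamental with kernel $U$, and let $I\subseteq\FF[X^\pm]$ have no zero in $U^n$.
Applying the definition to $I\cap\FF[X]$ gives $p\in I$ such that $(1,\dots,1)$ is not a root of $f_*(p)$.
This $p$ is non-null.

Conversely, assume the stated condition and let $f$ be the quotient map.
Take $I\subseteq\FF[X]$ and $a\in\FF^n$ with $f(a)\notin f(V(I))$.
The substitution $X_i\mapsto a_iX_i$ maps $I$ onto an ideal in the variables with $a_i\neq0$, and this ideal has no zero with coordinates in $U$.
After clearing denominators, it contains a non-null polynomial.
If $p\in I$ is a preimage, then $f(a)$ is not a root of $f_*(p)$.
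Both constructions preserve principal ideals.
\end{proof}

The same argument shows that a fundamental map satisfies the Fundamental theorem for subvarieties of the torus.
The projective version follows by passing to affine cones.

\begin{example}\label{ex:basic}
The subgroup $\{1\}$ is always fundamental.
If $k$ is algebraically closed then $k^\times$ is fundamental, by the Nullstellensatz.

The circle $S^1\subseteq\CC^\times$ is fundamental by Purbhoo's theorem~\cite{Purbhoo}; we recall a short argument.
If $p_1,\dots,p_s$ have no common zero on $(S^1)^n$, then $p=\sum p_j(X)\bar p_j(X^{-1})$ is positive there.
The Fourier series of $1/p$ converges absolutely, so for a suitable truncation $r$ the coefficients of $pr-1$ have total modulus less than $1$.
Then $pr$ is not $S^1$-null.
\end{example}

\subsection{Quotients of valued fields}\label{sec:valued}

Let $\FF$ be an algebraically closed valued field and $U\supseteq1+\fm$, with $\Lambda$ and $W$ as in the introduction.
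For $u_i\in U$ we have
\begin{equation}\label{eq:absorb}
\val\Big(\sum c_iu_i\Big)>\min_i\val(c_iu_i)\quad\Longrightarrow\quad(c_i)\text{ is null},
\end{equation}
as the sum can be cancelled by multiplying a term of least valuation by an element of $1+\fm$.

Suppose $\Lambda$ and $W$ are divisible.
Then $U\cap\cO^\times$ is divisible, since every root of the reduction of $X^m-a$ lifts.
Hence $\val\colon U\to\Lambda$ splits.
As $\Lambda$ is a direct summand of $\Gamma$ and $\cO^\times$ is divisible, this extends to a splitting $\gamma\mapsto t^\gamma$ of $\val\colon\FF^\times\to\Gamma$.
Let $\ac(a)\in k^\times$ be the residue of $t^{-\val(a)}a$.
Then
\[
U=\{a\in\FF^\times\mid\val(a)\in\Lambda \, ,\ \ac(a)\in W\} \, .
\]
We fix such a splitting whenever $\Lambda$ and $W$ are divisible.
We call $\Lambda$ \emph{cofinal} if its convex hull is $\Gamma$.

\begin{lemma}\label{lem:criterion}
Suppose $\Lambda$ and $W$ are divisible, and $\Lambda$ is non-zero and cofinal.
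A non-empty family $(c_i)$ is non-null if and only if, for each coset of $\Lambda$, the elements $\ac(c_i)$ with $\val(c_i)$ in that coset form a $W$-free family.
\end{lemma}
\begin{proof}
If $\sum c_iu_i=0$, the terms of least valuation have $\val(c_i)$ in one coset, and their $\ac(c_i)$ are $W$-null.
Conversely, given such a subfamily, multiply its members by elements of $U$ so that they have a common valuation $\gamma$ and their sum has larger valuation.
By cofinality, the other members can be multiplied by elements of $U$ to have valuation larger than $\gamma$.
Now apply~\eqref{eq:absorb}.
\end{proof}

\subsection{Initial ideals}

The next two lemmas are well known in rank one~\cite{MacS,Payne}.
We include proofs for general value groups.

\begin{lemma}\label{lem:lift}
Let $\FF$ be an algebraically closed valued field, $I\subseteq\FF[X^\pm]$ an ideal and $\bar I\subseteq k[X^\pm]$ the reduction of $I\cap\cO[X^\pm]$.
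Every zero of $\bar I$ is the reduction of a zero of $I$ in $(\cO^\times)^n$.
\end{lemma}
\begin{proof}
We may assume $\Gamma\ne0$.
Let $a\in(\cO^\times)^n$ reduce to a zero of $\bar I$, and let $\mathfrak n$ be the corresponding maximal ideal of $A=\cO[X^\pm]/(I\cap\cO[X^\pm])$.
A minimal prime $\mathfrak p\subseteq\mathfrak n$ consists of zero divisors and $A$ is torsion-free over $\cO$, so $\mathfrak p\cap\cO=0$.
A valuation ring dominating $(A/\mathfrak p)_{\mathfrak n}$ gives a valued extension of $\FF$ containing a zero $x$ of $I$ with all $\val(x_i-a_i)>0$.
Non-trivially valued algebraically closed fields are existentially closed among valued fields~\cite{Robinson}, so such a zero exists in $\FF$.
\end{proof}

Now let $\FF$ be any valued field with a splitting.
A \emph{weight} is a vector $w\in(\Gamma')^n$, where $\Gamma'$ is any ordered abelian group containing $\Gamma$.
For $p=\sum c_dX^d$, put
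\[
\val_w(p)=\min_d\big(\val(c_d)+w\cdot d\big) \, ,\qquad \initial_w(p)=\sum_{\val(c_d)+w\cdot d=\val_w(p)}\ac(c_d)X^d \, .
\]
Initial forms are multiplicative, and those of the elements of $I$ span an ideal $\initial_w(I)\subseteq k[X^\pm]$.
It is graded by the class of $w\cdot d$ in $\Gamma'/\Gamma$.
Each non-zero homogeneous element is itself an initial form: scale the polynomials involved to have equal $\val_w$, and add them.
If $\FF$ is algebraically closed and $w\in\Gamma^n$, then Lemma~\ref{lem:lift} applied to $I(t^wX)$ lifts each zero $z$ of $\initial_w(I)$ to a zero $a$ of $I$ with $\val(a)=w$ and $\ac(a)=z$.

For $w'\in\RR^n$, we regard $(w,w')$ as a weight in the lexicographically ordered group $\Gamma'\times\RR$.
Giving $k$ the trivial valuation, we have $\initial_{(w,w')}=\initial_{w'}\circ\initial_w$ on polynomials and on ideals.

\begin{lemma}\label{lem:grobner}
There is a finite set $\cG\subseteq I$ whose initial forms generate $\initial_w(I)$ for every weight $w$.
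\end{lemma}
\begin{proof}
Let $E$ be a finite-dimensional space of polynomials.
Among the maximal minors of a basis matrix, choose one minimising its valuation plus the total weight of its columns.
By Cramer's rule, each element of the corresponding reduced echelon basis has its pivot in its initial form.
These initial forms are therefore a basis for the span of all initial forms of $E$.

It follows that the homogenisation $I^h$ of $I\cap\FF[X]$ has the same Hilbert function as each $\initial_{w}(I^h)$, where the new variable has weight $0$.
So if homogeneous $p_1,\dots,p_s\in I^h$ have initial forms generating $\initial_w(I^h)$, they do so at every weight at which they have the same initial forms.
This is a finite set of linear conditions on the weight, with constants in $\Gamma$.
Since weights range over all ordered extensions of $\Gamma$, the compactness theorem shows that finitely many of these sets of conditions cover all weights.
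Dehomogenising gives $\cG$.
\end{proof}

Over a trivially valued field, an \emph{initial ideal} of $J$ will mean $\initial_w(J)$ for some $w\in\RR^n$, including $w=0$.
By Lemma~\ref{lem:grobner} there are finitely many, and $\initial_{w'}(\initial_w(J))=\initial_{w+\epsilon w'}(J)$ for small $\epsilon>0$.

\section{Relatively algebraically closed and fundamental maps}\label{sec:rac}

In this section we determine the range of the RAC hypothesis.
We then show that fundamental maps lift roots of certain special polynomials, and are closed under tropical extension.

\subsection{Relatively algebraically closed maps from fields}

\begin{theorem}\label{thm:rac}
A homomorphism $f\colon\FF\to\HH$ from a field is RAC if and only if it is an isomorphism, or $\FF$ is algebraically closed and $f$ is isomorphic to $\FF\to\FF/\cO^\times$ or $\FF\to\FF/(1+\fm)$ for some valuation on $\FF$.
\end{theorem}

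Recall that $\HH$ is \emph{stringent} if $a\boxplus b$ is a singleton whenever $a\neq-b$.
By Bowler and Su~\cite[Theorem~4.10]{BS}, such a hyperfield has a valuation $\nu$ with $a\boxplus b=a$ whenever $\nu(a)<\nu(b)$, and the elements of valuation zero together with $0$ form a field, the Krasner hyperfield $\KK$ or the sign hyperfield.

\begin{proof}
The two quotients are stringent, and surjections from algebraically closed fields to stringent hyperfields are RAC~\cite[Section~3.1]{MS}.

Conversely, let $f$ be RAC with kernel $U$.
If $0\in f(a)\boxplus f(b)\boxplus f(c)$, then $a+bX+cX^2$ has a root in $U$.
Hence $\HH\cong\FF/U$.
Moreover, every null univariate polynomial has a root in $U$.
For $a\in\FF^\times\setminus U$ and $u\in U$, put $b=(1-a)/(1-au)$.
The identity $1-a-b+abu=0$ shows that $(1-aX)(1-bX^2)$ is null, so $b\in U$.
Thus $U-aU=(1-a)U$, and $\HH$ is stringent.

The valuation $\nu\circ f$ now satisfies $1+\fm\subseteq U\subseteq\cO^\times$, and $W$ is $\{1\}$, $k^\times$ or the positive cone of an ordering of $k$.
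In the last case $X^2-X+1$ is null but has no root in $k$, a contradiction.
So $U$ is $1+\fm$ or $\cO^\times$.

Suppose $U\neq\{1\}$, and let $p$ be monic of degree $m\geq1$.
If $\fm\neq0$, then $\epsilon^mp((X-1)/\epsilon)$ reduces to $(X-1)^m$ when $\val(\epsilon)$ is large.
It is null by~\eqref{eq:absorb}, so $p$ has a root.
If $\fm=0$, then $U=\FF^\times$ and every polynomial with at least two terms is null.
In both cases $\FF$ is algebraically closed.
\end{proof}

\subsection{Conditions in one variable}

\begin{lemma}\label{lem:univariate}
Let $U\subseteq\FF^\times$ be principally fundamental.
\begin{enumerate}[label=(\alph*),nosep]
\item The group $U$ is divisible.
\item If a sum of $m\geq2$ elements of $U$ vanishes, then $U$ contains a root of $1+X+\dots+X^{m-1}$.
\item If $U\supseteq1+\fa$ for a proper ideal $\fa$ of a valuation ring $\cO$ of $\FF$, then $U\supseteq1+\sqrt{\fa}$.
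\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:null}, a polynomial all of whose multiples are null has a root in $U$.
For $c\in U$, the function $j\mapsto c^{\lfloor j/m\rfloor}$ is orthogonal to all multiples of $X^m-c$, which gives (a).
For (b), repeat the $m$ elements periodically.

For (c), suppose $(1-a)^m\in\fa$ and let $q=(X-a)^mr\neq0$.
Scale $r$ to lie in $\cO[X^\pm]$ with non-zero reduction.
Then $q$ has a unit coefficient $c$ and $q(1)\in\fa$.
Multiplying $c$ by $1-q(1)/c\in U$ makes the coefficients sum to zero.
\end{proof}

If $U\supseteq1+\fm$ is divisible, then so are $\Lambda$ and $W$, since a root of a unit is a unit.

\subsection{Tropical extensions of fundamental maps}

\begin{proposition}\label{prop:extension}
Let $\FF$ be an algebraically closed valued field and $1+\fm\subseteq U\subseteq\cO^\times$.
If $W\subseteq k^\times$ is fundamental, then so is $U$.
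If $U$ is principally fundamental, then so is $W$.
\end{proposition}
\begin{proof}
By~\eqref{eq:absorb}, a polynomial over $\cO$ with non-zero reduction is $U$-null if and only if its reduction is $W$-null.
If $I$ has no zero in $U^n$, then $\bar I$ has none in $W^n$ by Lemma~\ref{lem:lift}.
Lifting a non-null element of $\bar I$ proves the first claim.

For the second, let $\bar p\in k[X^\pm]$ have no zero in $W^n$.
A lift $p$ has no zero in $U^n$, so some multiple $pr$ is non-null.
Scale $r$ to have non-zero reduction $\bar r$.
Then $\bar p\bar r$ is non-null.
\end{proof}

Theorem~\ref{thm:rac}, Proposition~\ref{prop:extension} and Example~\ref{ex:basic} recover the Fundamental theorem of~\cite{MS} in full, without the induction on dimension used there.

\begin{remark}\label{rem:cofinal}
Let $U\supseteq1+\fm$ be arbitrary and let $\Gamma_1$ be the convex hull of $\Lambda$.
Proposition~\ref{prop:extension} applies to the coarser valuation with value group $\Gamma/\Gamma_1$.
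Its residue field is an algebraically closed valued field with value group $\Gamma_1$ and residue field $k$, in which the image of $U$ has the same $\Lambda$ and $W$.
So to prove that $U$ is fundamental, or that it is not principally fundamental, we may assume $\Lambda$ is cofinal.
When $\Lambda=0$, this means $\FF=k$ and $U=W$.
\end{remark}

\section{Polynomials without null subsums}\label{sec:free}

In view of Lemma~\ref{lem:criterion}, we need to find free polynomials in ideals over the residue field.
Let $L\subseteq\ZZ^n$ be a saturated sublattice.
An \emph{$L$-slice} of a polynomial is the sum of its terms with exponents in one coset of $L$.

\begin{theorem}\label{thm:slices}
Let $k$ be algebraically closed of characteristic zero and $W=\{1\}$, or let $k=\CC$ and $W=\RR_{>0}$.
Let $J\subseteq k[X^\pm]$ be an ideal.
Suppose that for all $w\in\RR^n$ and $z\in W^n$ there is $p\in J$ such that some $L$-slice of $\initial_w(p)$ is non-zero at $z$.
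Then $J$ contains a non-zero polynomial all of whose $L$-slices are $W$-free.
\end{theorem}

For $W=\RR_{>0}$ and $L=\ZZ^n$ this follows from the next theorem, which we will use in the proof.

\begin{theorem}[\cite{ET}]\label{thm:ET}
An ideal of $\RR[X^\pm]$ contains a non-zero polynomial with non-negative coefficients if and only if none of its initial ideals has a zero in $\RR_{>0}^n$.
\end{theorem}

We also use the Gordan--Stiemke alternative: a subspace of $\RR^N$ contains a strictly positive vector if and only if its orthogonal complement contains no non-zero non-negative vector.

\subsection{Functions with values in roots of unity}

The dilation and Vandermonde steps below are adapted from Kari and Szabados~\cite{KS}, who treat integer-valued functions with finite range.

\begin{lemma}\label{lem:dilation}
Let $k$ be algebraically closed of characteristic zero, and $W$ a divisible subgroup of its group $\mu_\infty$ of roots of unity.
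Given functions $u_1,u_2,\ldots\colon\ZZ^n\to\mu_\infty\cup\{0\}$, consider the ideal
\[
\fa=\{p\in k[X^\pm]\mid\text{for each }a\in\ZZ^n,\ \langle X^ap,u_N\rangle=0\text{ for all large }N\} \, .
\]
If $\fa$ has no zero in $W^n$, it contains a product, possibly empty, of polynomials $1+X^e+\dots+X^{(m-1)e}$ with $e\in\ZZ^n$, $m$ prime and $\mu_m\not\subseteq W$.
\end{lemma}
\begin{proof}
We first check that $\fb=\fa\cap\QQ[X^\pm]$ has no zero $z\in W^n$.
The values of the $u_N$ are algebraic, so $\fa$ is spanned by polynomials over $\overline\QQ$.
The finitely many Galois conjugates of $z$ lie in $W^n$, so some $p\in\fa\cap\overline\QQ[X^\pm]$ vanishes at none of them.
The product of the conjugates of $p$ lies in $\fb$ and is non-zero at $z$.

Choose generators $p_1,\dots,p_s\in\ZZ[X^\pm]$ of $\fb$, and an integer $C$ bounding the $\ell^1$-norms of their coefficient vectors.
Let $p\in\fb\cap\ZZ[X^\pm]$ have norm at most $C$, and let $\pi>C$ be prime.
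We have $p(X^\pi)=p^\pi+\pi h$ with $h\in\ZZ[X^\pm]$.
For fixed $a$ and large $N$, this gives
\[
\langle X^ah,u_N\rangle=\pi^{-1}\langle X^ap(X^\pi),u_N\rangle \, .
\]
The left side is an algebraic integer, and all conjugates of the right side have modulus less than $1$.
So both vanish and $p(X^\pi)\in\fb$.
Put $M=C!$.
Iterating, we get $p_i(X^{1+jM})\in\fb$ for all $j\geq0$.

Let $z\in(k^\times)^n$ be a zero of $\fb$ and write $p_i=\sum c_dX^d$.
Then $\sum c_dz^d(z^{Md})^j=0$ for all $j\geq0$.
Group the exponents of $p_i$ by the value of $z^{Md}$.
By Vandermonde, the sum of $c_dz^d$ over each group is zero.
Let $L_z$ be the lattice generated by differences of exponents within a group, over all $i$.
The character $\chi_z(e)=z^e$ of $L_z$ takes values in $\mu_M$, and only finitely many pairs $(L_z,\chi_z)$ occur.

Any point inducing the character $\chi_z$ on $L_z$ makes all the group sums vanish, and so is a zero of $\fb$.
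If $\chi_z$ took values in $W$, divisibility would give such a point in $W^n$.
Hence it does not.
As $W$ is a product of groups $\mu_{\ell^\infty}$, there is $e\in L_z$ such that $z^e$ has prime order $m$ with $\mu_m\not\subseteq W$.
Then $1+X^e+\dots+X^{(m-1)e}$ vanishes at $z$.
A finite product of such polynomials vanishes at all zeros of $\fb$, and a power of it lies in $\fa$.
\end{proof}

\subsection{From initial ideals to the ideal}

Let $K$ be a trivially valued field.
Let $\cC$ be a set of functions $\ZZ^n\to K$ that contains the indicator function of the origin, and is closed under translation and under multiplication by indicator functions.
An ideal $J\subseteq K[X^\pm]$ \emph{detects} $\cC$ if there is a finite $\cF\subseteq J$ such that each $u\in\cC$ orthogonal to $\cF$ has $u(0)=0$.
We write $\supp(\cF)$ for the union of the supports of the members of $\cF$.

\begin{lemma}\label{lem:rigid}
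Suppose every initial ideal of $J$ detects $\cC$.
Then there is a finite $\cF\subseteq J$ with $\supp(\cF)\neq\emptyset$ such that each $u\in\cC$ orthogonal to $\cF$ vanishes on all of $\supp(\cF)$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being immediate.
Fix a unit vector $w\in\RR^n$, and put $M=w^\perp\cap\ZZ^n$ and $J_w=\initial_w(J)\cap K[M]$.
Each ideal $\initial_{w'}(\initial_w(J))$ is an initial ideal of $J$, graded by $\ZZ^n/M$, with degree zero part $\initial_{w'}(J_w)$.
We may take its detecting set to be homogeneous, and functions supported on $M$ are orthogonal to all members of non-zero degree.
So every initial ideal of $J_w$ detects the functions in $\cC$ supported on $M$.

Induction gives a set $\cF_w\subseteq J_w$ as in the statement, and after translation $0\in\supp(\cF_w)$.
For each $g\in\cF_w$, choose $\tilde g\in J$ with $\initial_w(\tilde g)=g$.
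Let $E_w$ be the union of the supports of the polynomials $\tilde g-g$, so that $w\cdot e>0$ for $e\in E_w$.

By compactness of the sphere, there are $\delta>0$ and finitely many $w$ such that each unit vector $y$ satisfies $y\cdot e\geq\delta$ on one of these sets $E_w$.
For $a\in\ZZ^n\setminus\{0\}$, let $w(a)$ be such a choice for $y=-a/|a|$.
There is then $R>0$ with
\begin{equation}\label{eq:inward}
|a+e|^2\leq|a|^2-2\delta|a|+|e|^2<|a|^2\qquad\text{for }|a|>R \, ,\ e\in E_{w(a)} \, .
\end{equation}

Since $J$ detects $\cC$, there is a finite $\cF^0\subseteq J$ such that each $u\in\cC$ orthogonal to $\cF^0$ vanishes on the ball $|a|\leq R$.
Its support is non-empty, and lies in a ball of some radius $R'\geq R$.
Put
\[
\cF=\cF^0\cup\{X^a\tilde g\mid R<|a|\leq R' \, ,\ g\in\cF_{w(a)}\} \, ,
\]
and let $u\in\cC$ be orthogonal to $\cF$.
Suppose $R<|a|\leq R'$ and $u$ vanishes at all points of norm less than $|a|$.
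By~\eqref{eq:inward} it vanishes on $a+E_{w(a)}$, so it is orthogonal to $X^a\cF_{w(a)}$.
Restricting $u$ to $a+w(a)^\perp$, we see that it vanishes on $a+\supp(\cF_{w(a)})$, which contains $a$.
By induction on $|a|$, the function $u$ vanishes on $\supp(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slices}]
\emph{The case $W=\{1\}$.}
Let $\cC$ consist of the indicator functions of subsets of cosets of $L$.
Suppose an initial ideal $J'$ of $J$ does not detect $\cC$, and let $p_1,\dots,p_s$ generate it.
For each $N$ there is $u_N\in\cC$ with $u_N(0)=1$ that is orthogonal to all $X^ap_i$ with $|a|\leq N$.
The ideal $\fa$ of Lemma~\ref{lem:dilation} contains $J'$.
As the $u_N$ are supported on $L$, it also contains all $L$-slices of elements of $J'$.
By hypothesis, $(1,\dots,1)$ is not a zero of $\fa$.
The lemma gives $G\in\fa$ with non-negative integer coefficients and positive constant term.
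But $\langle G,u_N\rangle$ is a positive integer for every $N$, a contradiction.

So Lemma~\ref{lem:rigid} applies and gives $\cF\subseteq J$.
For each non-empty $E\subseteq\supp(\cF)$ lying in a coset of $L$, the sum of the coefficients over $E$ is a non-zero linear form on the span of $\cF$.
Any element of the span at which these finitely many forms are non-zero has free slices.

\emph{The case $W=\RR_{>0}$.}
The real ideal $J_\RR=J\cap\RR[X^\pm]$ also satisfies the hypothesis.
Indeed, the values of the slices at $z$ are the coefficients of the image under the ring map $X^d\mapsto z^d[d]$ to the domain $\CC[\ZZ^n/L]$, so we may replace $p$ by $p\bar p$.

Choose $\xi\in\RR^n$ with $\xi^\perp\cap\ZZ^n=L$, and let $J'$ be an initial ideal of $J_\RR$.
Every initial ideal of $\initial_\xi(J')$ is an initial ideal of $J_\RR$ graded by $\ZZ^n/L$, and so has no positive zero.
By Theorem~\ref{thm:ET}, $\initial_\xi(J')$ contains some $g\neq0$ with non-negative coefficients.
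Taking a slice and translating, we may assume $0\in\supp(g)\subseteq L$.
Then $J'$ contains a polynomial $g+b$ with $\xi\cdot e>0$ on $\supp(b)$.
There are finitely many $J'$.
Approximating $\xi$ by a rational vector in $L^\perp$, we find $\ell\in\ZZ^n\cap L^\perp$ and an integer $D\geq1$ with $1\leq\ell\cdot e\leq D$ on all these supports.

For $c\in\ZZ$, let $A_c$ be the set of $d\in\ZZ^n$ with $\ell\cdot d\in[c,c+D)+2D\ZZ$.
Let $\cC$ consist of the non-negative real functions supported on some $A_c$.
If $u\in\cC$ is orthogonal to $X^a(g+b)$ and $u(a)>0$, then $u(a+e)>0$ for some $e\in\supp(b)$.
Each such step raises $\ell\cdot a$ by between $1$ and $D$, so $D$ consecutive steps cannot stay inside $A_c$.
Hence orthogonality to finitely many translates of $g+b$ forces $u(0)=0$, and $J'$ detects $\cC$.

Lemma~\ref{lem:rigid} gives $\cF\subseteq J_\RR$; put $\Omega=\supp(\cF)$.
No non-zero non-negative function supported on $\Omega\cap A_0$ is orthogonal to $\cF$.
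By the Gordan--Stiemke alternative, the real span of $\cF$ contains some $q_0$ with positive coefficients on $\Omega\cap A_0$.
Likewise it contains some $q_1$ with positive coefficients on $\Omega\cap A_D$.
Each coset of $L$ lies in $A_0$ or in $A_D$.
So $q_0+iq_1\in J$ is non-zero, and each of its slices has all coefficients in an open half-plane.
\end{proof}

\section{The Fundamental theorem for quotients of valued fields}\label{sec:main}

Throughout this section, $\FF$ is an algebraically closed valued field and $U\supseteq1+\fm$ has value group $\Lambda$ and residue group $W$.

\begin{theorem}\label{thm:main}
Suppose $k=\CC$ and $W$ is closed in $\CC^\times$.
Then $U$ is fundamental if and only if it is principally fundamental, if and only if $\Lambda$ is divisible and one of the following holds:
\begin{enumerate}[label=(\roman*),nosep]
\item $W=\CC^\times$ and $\Lambda$ is convex;
\item $W=S^1$ and $\Lambda=0$;
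\item $W=\RR_{>0}$ and $\Lambda$ is non-zero and locally dense;
\item $W=\{1\}$ and $\Lambda$ is locally dense.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:trivial}
Suppose $W=\{1\}$, with $k$ arbitrary.
Then $U$ is fundamental if and only if it is principally fundamental, if and only if either $\Lambda=0$, or $\operatorname{char}k=0$ and $\Lambda$ is divisible and locally dense.
\end{theorem}

We first prove the new positive cases, then give the obstructions, and combine them in Section~\ref{sec:proofs}.

\subsection{Kernels with dense value group}

\begin{proposition}\label{prop:dense}
Let $(k,W)$ be as in Theorem~\ref{thm:slices}, and suppose $\Lambda$ is non-zero, divisible and dense in $\Gamma$.
Then $U$ is fundamental.
\end{proposition}

Theorem~\ref{thm:slices} will give, at each weight, a polynomial whose dominant part is non-null.
The next lemma combines these so that only the dominant parts matter.
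Here a \emph{tropical polynomial} is a function $G\colon\ZZ^n\to\Gamma\cup\{\infty\}$ that is finite on a finite non-empty set.
We write $\oplus$ for coefficientwise minimum and juxtaposition for min-plus convolution, and we compare tropical polynomials coefficientwise.
We put $G(w)=\min_d(G_d+w\cdot d)$.

\begin{lemma}\label{lem:glue}
Let $G_1,B_1,\dots,G_s,B_s$ be tropical polynomials such that for each $w\in\Gamma^n$ some $j$ has $G_j(w)<B_j(w)$.
Then there are tropical polynomials $R_j$ and $\delta>0$ with
\[
\delta+\bigoplus_jR_jG_j\leq\bigoplus_jR_jB_j \, .
\]
\end{lemma}
\begin{proof}
Put $B=\prod_iB_i$ and $G=\bigoplus_jG_j\prod_{i\neq j}B_i$, so that $G(w)<B(w)$ for all $w$.
For an exponent $e$ of $B$, the system of inequalities $w\cdot(d-e)\geq B_e-G_d$, indexed by the exponents $d$ of $G$, has no solution.
As $\Gamma$ is divisible, Fourier--Motzkin elimination gives integers $m_d\geq0$ with
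\[
\sum m_d(d-e)=0 \, ,\qquad\sum m_d(B_e-G_d)>0 \, .
\]
After scaling, $m=\sum m_d$ is the same for all $e$.
So there is $\delta>0$ with $(G^m)_{me}\leq m(B_e-\delta)$ for all $e$.

Put $B'=B-\delta$ and $T=G\oplus B'$, and let $N$ be $m$ times the number of terms of $B$.
A product of $N+1$ terms of $B'$ contains some term $m$ times.
These factors can be replaced by $m$ terms of $G$, keeping the exponent and not increasing the coefficient.
Hence $T^NG\leq T^{N+1}\leq T^NB'$.
We may take $R_j=T^N\prod_{i\neq j}B_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $I\subseteq\FF[X^\pm]$ have no zero in $U^n$, and let $\cG$ be as in Lemma~\ref{lem:grobner}.
For a weight $w$, put $L_w=\{e\in\ZZ^n\mid w\cdot e\in\Lambda\}$.
This lattice is saturated, as $\Lambda$ is divisible.

\emph{Step 1. For every weight $w$ and $z\in W^n$, there is $p\in\cG$ such that some $L_w$-slice of $\initial_w(p)$ is non-zero at $z$.}
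Suppose not.
Choose a basis of $\ZZ^n$ extending one of $L_w$, so that the first coordinates of $w$ lie in $\Lambda$.
Consider the strict inequalities saying that, for $p\in\cG$, each term contributing to $\initial_w(p)$ has smaller weighted valuation than each other term of $p$.
Keep the first coordinates fixed and regard the others as unknowns.
This system has constants in $\Gamma$ and a solution in an extension of $\Gamma$.
As $\Gamma$ is non-zero and divisible, it has a solution in $\Gamma$ by Fourier--Motzkin elimination, and hence one in $\Lambda$ by density.

We obtain $w_0\in\Lambda^n$ agreeing with $w$ on $L_w$, such that each $\initial_{w_0}(p)$ with $p\in\cG$ is a sum of $L_w$-slices of $\initial_w(p)$.
So $z$ is a zero of $\initial_{w_0}(I)$.
It lifts to a zero $a$ of $I$ with $\val(a)=w_0$ and $\ac(a)=z$.
Then $a\in U^n$, a contradiction.

\emph{Step 2. For every weight $w$, there is $g+b\in I$ with $g$ non-null and $\val_w(g)<\val_w(b)$.}
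For $w'\in\RR^n$ we have $L_{(w,w')}=L_w\cap(w')^\perp$.
An initial form for $(w,w')$ is supported on a translate of $(w')^\perp$, so its $L_{(w,w')}$-slices are its $L_w$-slices.
Step~1 for these weights therefore shows that $\initial_w(I)$ and $L_w$ satisfy the hypothesis of Theorem~\ref{thm:slices}.

We obtain a non-zero $q\in\initial_w(I)$ with free $L_w$-slices.
Its homogeneous components are sums of slices, so we may assume $q=\initial_w(p)$ with $p\in I$.
Let $g$ be the sum of the terms of $p$ contributing to $q$, and $b=p-g$.
Two coefficients of $g$ have valuations congruent modulo $\Lambda$ exactly when their exponents are congruent modulo $L_w$.
So $g$ is non-null by Lemma~\ref{lem:criterion}.

\emph{Step 3. The ideal $I$ contains a non-null polynomial.}
By the compactness theorem, finitely many polynomials $p_j=g_j+b_j$ from Step~2 serve for all weights.
If some $b_j$ is zero, we are done.
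Otherwise, apply Lemma~\ref{lem:glue} to the valuations of the coefficients of the $g_j$ and $b_j$.
For each exponent $a$ of $R_j$, we choose $r_{j,a}\in\FF^\times$ with
\[
(R_j)_a\leq\val(r_{j,a})<(R_j)_a+\delta \, ,
\]
such that the family $\mathcal E$ formed by the coefficients of all the polynomials $r_{j,a}g_j$ is non-null.
By Lemma~\ref{lem:criterion}, this can be done as follows.
\begin{itemize}[nosep]
\item If $\Lambda\neq\Gamma$, then $\Lambda$ has infinitely many cosets, each dense.
Choose the $r_{j,a}$ in turn, so that coefficients belonging to different pairs $(j,a)$ have valuations in different cosets.
\item If $\Lambda=\Gamma$ and $W=\RR_{>0}$, then the angular components of the coefficients of $g_j$ lie in an open half-plane.
Choose $\ac(r_{j,a})$ to rotate it to the right half-plane.
\item If $\Lambda=\Gamma$ and $W=\{1\}$, then each non-empty subsum of the angular components of $\mathcal E$ is a non-zero linear form in the $\ac(r_{j,a})$.
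Choose these so that none of the forms vanishes.
\end{itemize}
Put $p=\sum_{j,a}r_{j,a}X^ap_j\in I$, and suppose $p$ is orthogonal to some $u\colon\ZZ^n\to U$.
Then
\[
\sum_{j,a}\langle r_{j,a}X^ag_j,u\rangle=-\sum_{j,a}\langle r_{j,a}X^ab_j,u\rangle \, .
\]
Expand both sides into single terms.
By Lemma~\ref{lem:glue}, each term on the right has larger valuation than some term on the left with the same exponent.
So $\mathcal E$ is null by~\eqref{eq:absorb}, a contradiction.
Hence $p$ is non-null, and Lemma~\ref{lem:null} completes the proof.
\end{proof}

\subsection{Obstructions}

\begin{lemma}\label{lem:four}
If $k=\CC$, $W$ is closed and $U$ is principally fundamental, then $W$ is $\{1\}$, $\RR_{>0}$, $S^1$ or $\CC^\times$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:univariate}(a), $W$ is divisible.
Its group of components is finitely generated, so $W$ is connected.
It remains to exclude a spiral $W=\{e^{\lambda s}\mid s\in\RR\}$ with $\lambda$ neither real nor imaginary.

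In that case the addition map $W^2\to\CC$ has rank two somewhere, so $W+W$ has non-empty interior.
This set is $W$-invariant, and $W$ contains elements of every argument as well as arbitrarily large positive reals.
Hence $W+W$ contains a negative integer, and some sum of elements of $W$ vanishes.
By~\eqref{eq:absorb} and Lemma~\ref{lem:univariate}(b), $U$ contains a root of unity other than $1$.
So does $W$, but a spiral is torsion-free.
\end{proof}

\begin{lemma}\label{lem:phase}
The subgroup $\RR_{>0}\subseteq\CC^\times$ is not principally fundamental.
\end{lemma}
\begin{proof}
The polynomial $P=(X-1)^2+Y$ has no positive zero.
Suppose a multiple $q$ is non-null.
By the Gordan--Stiemke alternative, there is $\lambda\in\CC$ such that the coefficientwise real part of $\lambda q$ is non-zero with non-negative coefficients.
This is again a multiple of $P$, so its part of lowest degree in $Y$ vanishes at $X=1$, which is impossible.
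\end{proof}

\begin{lemma}\label{lem:gap}
Let $(k,W)$ be as in Theorem~\ref{thm:slices}, and suppose $\Lambda$ is non-zero, divisible and cofinal, but not dense.
Then $U$ is not principally fundamental.
\end{lemma}
\begin{proof}
Choose $\alpha<\beta$ with $[\alpha,\beta]\cap\Lambda=\emptyset$, and put
\[
P=X^2-2X+1+t^\beta Y^{-1}+t^{-\alpha}Y \, .
\]
At $(x,y)\in U^2$, one of the last two terms has negative valuation.
Comparing with this term if $\val(x)\geq0$, and with $x^2$ otherwise, we see that $-2x$ does not have least valuation.
All other terms have angular component in $W$, so $P(x,y)\neq0$.

For $w=(0,(\alpha+\beta)/2)$ we have $\initial_w(P)=(X-1)^2$.
Let $q$ be a non-zero multiple of $P$.
The coefficients of $\initial_w(q)$ with a given power of $Y$ sum to zero, and come from coefficients of $q$ of equal valuation.
So $q$ is null by Lemma~\ref{lem:criterion}.
\end{proof}

The last obstruction is analytic.

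\begin{proposition}\label{prop:modulus}
Let $k=\CC$, let $W$ be $S^1$ or $\CC^\times$, and suppose $\Lambda$ is non-zero, divisible and cofinal.
If $U\neq\FF^\times$, then $U$ is not principally fundamental.
\end{proposition}

We work in ten variables and write $\|d\|=\max_j|d_j|$.
For $M\geq1$, put
\[
S_M=\prod_{\zeta\in\mu_M^{10}}(\zeta_1X_1+\dots+\zeta_{10}X_{10})\in\ZZ[X] \, .
\]

\begin{lemma}\label{lem:bessel}
For each $C>0$ there is $M$ such that no multiple $q=\sum a_dX^d\in\CC[X^\pm]$ of $S_M$ satisfies both $a_0=1$ and $\sum_{\|d\|\leq r}|a_d|\leq Cr$ for all $r\geq1$.
\end{lemma}
\begin{proof}
For $h\in\CC[X^\pm]$, let $\nu_h$ be the push-forward to $\CC$ of $h$ times Haar measure on $(S^1)^{10}$, under the map $S_1=\sum X_j$.
For $h=X^d$, its Fourier transform at $\lambda\in\CC$ has modulus $\prod_j|J_{d_j}(|\lambda|)|$, where $J_m$ is the Bessel function.
For $h=1$ it equals $J_0(|\lambda|)^{10}$.
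For $m\in\ZZ$ and $r>0$ we have
\[
|J_m(r)|\leq\min\big(1 \, ,\ r^{-1/3} \, ,\ (r/2)^{|m|}/|m|!\big) \, ;
\]
see~\cite{Landau} for the middle bound.
So the Fourier transform of $\nu_h$ is integrable, and $\nu_h$ has a continuous density.
Let $\phi(h)$ be its value at $0$.

The linear form $\phi$ vanishes on multiples of $S_1$, since multiplying $h$ by $S_1$ multiplies the density by the coordinate of $\CC$.
Fourier inversion gives $\phi(1)>0$.
For $m=\|d\|\geq1$, splitting the inversion integral at $|\lambda|=m/2$ gives
\[
|\phi(X^d)|=O\Big(m^2(e/4)^m+\int_{m/2}^\infty r^{-7/3}\,dr\Big)=O(m^{-4/3}) \, .
\]

Let $q$ be as in the statement.
The average of $q(\zeta X)$ over $\zeta\in\mu_M^{10}$ is $\sum_{d\in M\ZZ^{10}}a_dX^d$, and it is a multiple of $S_1$.
Applying $\phi$ and summing over dyadic ranges, we get
\[
\phi(1)\leq\sum_{\|d\|\geq M}|a_d|\,|\phi(X^d)|=O\Big(\sum_{i\geq0}C\,2^{i+1}M\,(2^iM)^{-4/3}\Big)=O(CM^{-1/3}) \, ,
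\]
with absolute implied constants.
This fails for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modulus}]
If $\Lambda\neq\Gamma$, put $\tau=t^\gamma$ for some $\gamma\notin\Lambda$.
Otherwise $W=S^1$, and we put $\tau=3$.
Let $P=S_M(\tau X_1,\tau^2X_2,\dots,\tau^{10}X_{10})$.
At a point of $U^{10}$, the terms of a linear factor of $P$ have distinct valuations in the first case.
In the second, their angular components have moduli $3,3^2,\dots,3^{10}$, so no subsum of these vanishes.
Hence $P$ has no zero in $U^{10}$.

Suppose $q=\sum c_dX^d$ is a non-null multiple of $P$.
Put $\ell(d)=\sum_jjd_j$, so that $|\ell(d)|\leq55\|d\|$.
Then
\[
\sum a_dX^d:=\initial_0\Big(\sum c_d\tau^{-\ell(d)}X^d\Big)
\]
is a non-zero complex multiple of $S_M$.
Multiplying $q$ by a term, we may assume $a_0=1=\max|a_d|$.

Three numbers with moduli in an interval $[\rho,2\rho]$ are $S^1$-null.
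So a $W$-free family has at most two members with modulus in such an interval, and its members of modulus at most $\rho$ have total modulus at most $4\rho$.

In the first case, the non-zero $a_d$ with a given value of $\ell(d)$ are the angular components of coefficients $c_d$ of equal valuation.
They are free by Lemma~\ref{lem:criterion}, so $\sum_{\|d\|\leq r}|a_d|\leq4(110r+1)$.

In the second case, the non-zero numbers $3^{\ell(d)}a_d=\ac(c_d)$ form a free family.
Those with $\|d\|\leq r$ have modulus at most $\rho=3^{55r}$.
Only $O(r)$ of them have modulus at least $1/\rho$, and each of these has $|a_d|\leq1$.
The others contribute at most $\rho\cdot4/\rho=4$ to $\sum_{\|d\|\leq r}|a_d|$.

In both cases $\sum_{\|d\|\leq r}|a_d|\leq Cr$ for $r\geq1$, with $C$ independent of $M$ and $q$.
For large $M$, this contradicts Lemma~\ref{lem:bessel}.
\end{proof}

\subsection{The classification}\label{sec:proofs}

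\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the listed subgroups are fundamental, and that no other is principally fundamental.
By Lemmas~\ref{lem:univariate} and~\ref{lem:four}, we may assume $\Lambda$ is divisible and $W$ is one of the four groups.
By Remark~\ref{rem:cofinal}, we may assume $\Lambda$ is cofinal.
Then convex means $\Lambda=\Gamma$, and locally dense means dense.

The case $\Lambda=0$ is settled by Example~\ref{ex:basic} and Lemma~\ref{lem:phase}.
Let $\Lambda\neq0$.
If $W$ is $\{1\}$ or $\RR_{>0}$, apply Proposition~\ref{prop:dense} and Lemma~\ref{lem:gap}.
If $W$ is $S^1$ or $\CC^\times$, Proposition~\ref{prop:modulus} leaves only $U=\FF^\times$, which is fundamental by Example~\ref{ex:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
If $\Lambda=0$ or $\operatorname{char}k=0$, the previous proof applies unchanged.
Suppose $\Lambda\neq0$ and $\operatorname{char}k=p>0$.
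The sum of $p$ ones and an element of $U$ of positive valuation lies in $\fm$.
By~\eqref{eq:absorb}, a sum of $p+1$ elements of $U$ vanishes.
However, $1+X+\dots+X^p$ has no root in $U$, as its roots are units with residue different from $1$.
By Lemma~\ref{lem:univariate}(b), $U$ is not principally fundamental.
\end{proof}

\section{Applications}\label{sec:examples}

We write $\lc$ for the leading coefficient of a Hahn or Puiseux series, and $\ph(z)=z/|z|$.

\paragraph{Complex tropical varieties}
A sum of non-zero elements of the tropical phase hyperfield $\Phi$ contains $0$ exactly when the origin lies in their convex hull.
In $\TT\CC\cong\Phi\rtimes\RR$, the same test is applied to the terms whose second coordinate is least.

\begin{corollary}\label{cor:phase}
Let $\Gamma$ be a non-zero divisible ordered group.
Order $\RR^2$ lexicographically, and let $\val_1$ be the first coordinate of the valuation on $\hseries{\CC}{\RR^2}$.
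The following homomorphisms are fundamental:
\[
\ph\circ\lc\colon\hseries{\CC}{\Gamma}\to\Phi \, ,\qquad(\ph\circ\lc,\val_1)\colon\hseries{\CC}{\RR^2}\to\TT\CC \, .
\]
\end{corollary}
\begin{proof}
Both kernels have $W=\RR_{>0}$, and $\Lambda$ is $\Gamma$ or $0\times\RR$.
They fall under case (iii) of Theorem~\ref{thm:main}.
Lemma~\ref{lem:criterion} identifies the first quotient with $\Phi$.
By~\eqref{eq:absorb}, nullity for the second is decided by the terms of least $\val_1$ in the residue field of $\val_1$, where the same lemma applies.
So the second quotient is $\Phi\rtimes\RR$.
\end{proof}

\begin{example}
Let $f$ be one of these maps and $P=X^2-X+1$.
Then $1$ is a root of $f_*(P)$, although the roots of $P$ have phases $e^{\pm i\pi/3}$.
So $f$ is not RAC.
The multiple $(X+1)P=X^3+1$ removes this extra root.
The same happens for the quotient by the kernel of $\lc$.
\end{example}

\paragraph{Open subgroups}
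In rank one, Lemma~\ref{lem:univariate}(c) shows that every open principally fundamental subgroup contains $1+\fm$.
Thus maps that remember a series to a fixed positive relative precision beyond its leading term are never fundamental.

\begin{corollary}
Let $U\subseteq\pseries{\CC}^\times$ be open in the valuation topology, with $U\cap\CC^\times$ closed in the Euclidean topology.
Then $U$ is fundamental if and only if, up to an automorphism $t^\gamma\mapsto\chi(\gamma)t^\gamma$ with $\chi\colon\QQ\to\CC^\times$ a character, it is the kernel of one of the six maps
\[
1 \, ,\qquad\val \, ,\qquad(\lc,\val) \, ,\qquad(|\lc|,\val) \, ,\qquad\lc \, ,\qquad\ph\circ\lc \, .
\]
\end{corollary}
\begin{proof}
We may assume $U\supseteq1+\fm$, so that $W=U\cap\CC^\times$.
The divisible subgroups of $\QQ$ are $0$ and $\QQ$, so Theorem~\ref{thm:main} leaves six pairs $(\Lambda,W)$.
The splitting of Section~\ref{sec:valued} agrees modulo $1+\fm$ with $\gamma\mapsto\chi(\gamma)t^\gamma$ for some $\chi$.
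\end{proof}

\begin{corollary}
The open fundamental subgroups of $\CC_p^\times$ are $1+\fm$, $\cO^\times$ and $\CC_p^\times$.
\end{corollary}
\begin{proof}
These are fundamental by Example~\ref{ex:basic} and Proposition~\ref{prop:extension}.
Let $U$ be open and fundamental, so $U\supseteq1+\fm$ and $\Lambda$ is $0$ or $\QQ$.
If $W=\{1\}$, then $\Lambda=0$ by Theorem~\ref{thm:trivial}.
Otherwise $W\subseteq\overline{\FF}_p^\times$ contains $\mu_\ell$ for a prime $\ell\neq p$.
Every large $m$ is a non-negative integer combination of $\ell$ and $p$, so by~\eqref{eq:absorb} a sum of $m$ elements of $U$ vanishes.
Taking $m$ to be a prime power in Lemma~\ref{lem:univariate}(b), we see that $W$ has elements of every prime order other than $p$.
Being divisible, it equals $\overline{\FF}_p^\times$.
\end{proof}

\paragraph{Roots of unity}
The next theorem shows that closedness of $W$ cannot be dropped from Theorem~\ref{thm:main}.

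\begin{theorem}\label{thm:torsion}
A group $W\subseteq\CC^\times$ of roots of unity is fundamental if and only if it is $\{1\}$, $\mu_{\ell^\infty}$ for a prime $\ell$, or $\mu_\infty$.
\end{theorem}
\begin{proof}
A fundamental $W$ is divisible, and so is a product of groups $\mu_{\ell^\infty}$.
If two primes occur, then $W$ has vanishing sums of every large length.
By Lemma~\ref{lem:univariate}(b), all primes then occur.

Conversely, let $W$ be one of the listed groups and let $I=\langle p_1,\dots,p_s\rangle$ have no zero in $W^n$.
Suppose that for every $N$ some $u_N\colon\ZZ^n\to W$ is orthogonal to $\cF_N=\{X^ap_i\mid|a|\leq N,\ 1\leq i\leq s\}$.
Lemma~\ref{lem:dilation} gives a product $G$ of geometric sums with $\langle G,u_N\rangle=0$ for large $N$.
This is a vanishing sum of $G(1)\geq1$ elements of $W$, which is impossible for $W=\{1\}$.
It is impossible for $W=\mu_\infty$, where $G=1$.
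For $W=\mu_{\ell^\infty}$, the sum is congruent to $G(1)$ modulo a prime above $\ell$, while $\ell\nmid G(1)$.

So for some $N$, each function $\supp(\cF_N)\to W$ defines a non-zero linear form on the span of $\cF_N$.
There are countably many such functions, so some element of the span is orthogonal to none of them.
It is non-null, and Lemma~\ref{lem:null} applies.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:torsion} suggests that the problem becomes arithmetic for subgroups that are not closed.
For roots of unity, conditions (a) and (b) of Lemma~\ref{lem:univariate} turned out to be sufficient.

\begin{question}
Is every subgroup of $\CC^\times$ of finite rank that satisfies these two conditions fundamental?
\end{question}

Our results determine the possible kernels of fundamental maps in the classes considered.
A given kernel may also occur for targets whose addition is coarser than that of the quotient.

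\begin{question}
Given a fundamental subgroup $U$, for which bijective homomorphisms $\FF/U\to\HH$ is the composite $\FF\to\HH$ fundamental?
\end{question}

Finally, the polynomial produced in Proposition~\ref{prop:dense} depends on the point to be excluded, and our proof gives no bound on its degree.

\begin{question}
For the leading coefficient map on $\pseries{\CC}$, is the image of every variety cut out by finitely many polynomials of its ideal?
\end{question}

\end{document}
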